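\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{prop}{section}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Orthogonal modular forms as polynomials in theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that every holomorphic cusp form of large weight on a congruence subgroup of $\mathrm{O}(2,\ell)$ is a linear combination of products of additive theta lifts. The number of factors is $\lfloor 2\ell/3 \rfloor$, or one more for nine small values of $\ell$. This number is optimal for $\ell = 2,3,4$ and for infinitely many larger $\ell$.
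\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how much of the theory of orthogonal modular forms can be reached from the additive theta lift. The lift sends cusp forms for the Weil representation of an even lattice of signature $(2,\ell)$ to modular forms on $\mathrm{O}(2,\ell)$. It is completely explicit: Williams \cite{W1}, \cite{W2} gave spanning sets with coefficient formulas for its inputs, and the coefficients of its outputs are divisor sums \cite{Bo}. However, the lifts make up only a small part of all modular forms, so in practice one multiplies them. We show that in large weight, if the lattice is allowed to shrink, this produces every cusp form. We also find how many factors are needed. \\

The model for such results is the theorem of Kohnen and Zagier \cite{KZ} that products of at most two Eisenstein series span the elliptic modular forms of level one. In higher level, vanishing central $L$-values are an obstruction in weight two \cite{BG}, and Raum and Xia \cite{RX} removed it by raising the level of the factors. In higher dimension several individual graded rings are known to be generated by lifts, beginning with Igusa's ring of Siegel modular forms of degree two and even weight. Raum \cite{R} conjectured that this ring is even spanned by products of at most two Maass lifts, and he checked this up to weight $172$. I am not aware of an earlier spanning theorem for general $\ell$. \\

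Fix a rational quadratic space $V$ of signature $(2,\ell)$ with $\ell \ge 2$. Let $S_k$ be the space of cusp forms of weight $k$ for all congruence subgroups of $\mathrm{O}(V)$, and let $\cL_k$ be the span of the weight $k$ lifts of cusp forms, taken over all even lattices in $V$. (Precise definitions are in section 2.) Put
$$r(\ell) = \begin{cases} \lfloor 2\ell/3 \rfloor + 1: & \ell \in \{2,3,4,5,7,8,10,13,16\}; \\ \lfloor 2\ell/3 \rfloor: & \text{otherwise}. \end{cases}$$

\begin{thm}\label{main} Let $r \ge r(\ell)$ and let $k_1,\dots,k_r > \ell$ be integers with sum $k$. Then $S_k$ is spanned by the products $\Phi_1 \cdots \Phi_r$ with $\Phi_i \in \cL_{k_i}$.
\end{thm}

Thus two factors are enough for Hilbert modular surfaces ($\ell = 2$), and three are enough for Siegel and Hermitian modular forms of degree two ($\ell = 3,4$). When $V$ is isotropic, Theorem \ref{main} and \cite{W1}, \cite{W2} give a spanning set of $S_k$ with explicit Fourier expansions in every weight $k \ge (\ell+1) r(\ell)$. The level of the factors must in general be raised (Example \ref{level}), and we do not bound it. The proof rests on an exact criterion which holds for any number of factors.

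\begin{thm}\label{crit} Let $r \ge 2$ and let $k_1,\dots,k_r > \ell$ be integers with sum $k$. Let $\pi$ be an irreducible cuspidal representation of $\mathrm{O}(V)$ generated by holomorphic forms of weight $k$. Then $\pi$ is orthogonal to all products of adelic theta lifts of weights $k_1,\dots,k_r$ if and only if its global theta lift to $\mathrm{Mp}_{2r}$ is zero.
\end{thm}

A typical eigenform needs about $\ell/2$ factors. The constant $2/3$ is forced by certain non-tempered forms.

\begin{thm}\label{sharp} In each of the following cases, some nonzero form in $S_k$ is orthogonal to all products of at most $r$ theta lifts, whatever their weights and levels:
\begin{itemize}
\item[(i)] $V$ is arbitrary, $k \ge 2\ell$ and $r \le \ell/2$;
\item[(ii)] $V = II_{2,\ell} \otimes \Q$ with $\ell \equiv 10 \, (24)$ and $\ell \ge 34$, the weight $k \ge 2\ell$ is even, and $r < r(\ell)$;
\item[(iii)] $V = (II_{2,2} \oplus A_1(-1)) \otimes \Q$, the weight $k$ is odd, $S_k(\mathrm{Sp}_4(\Z)) \ne 0$, and $r = 2$.
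\end{itemize}
In particular $r(\ell)$ cannot be lowered for $\ell = 2,3,4$ or for $\ell = 34, 58, 82, \dots$
\end{thm}

For example, Igusa's form $\chi_{35}$ is a cubic polynomial in Saito-Kurokawa lifts of some level, but it is not a quadratic polynomial in lifts of any level. We do not settle Raum's conjecture. We do show that it implies the nonvanishing of the central spinor $L$-value of every cuspidal eigenform of level one and even weight outside the Maass space (Example \ref{siegel}). \\

Theorems \ref{main} and \ref{sharp}(ii) use results of Shin \cite{Sh} and Ta\"ibi \cite{T} that are based on Arthur's work \cite{A}. After \cite{AGIKMS} these were conditional only on the twisted weighted fundamental lemma, which is proved in the recent preprint \cite{HD}. Our other results do not depend on it. \\

Section 2 fixes notation and states the facts about the theta correspondence that we use. Section 3 proves Theorem \ref{crit}. Section 4 deduces Theorem \ref{main} by choosing a suitable quadratic twist. Section 5 proves Theorem \ref{sharp} and discusses two examples. \\

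\textbf{Related methods:} The easy direction of Theorem \ref{crit} is a seesaw identity in Kudla's sense. The other direction isolates one orbit by raising the level, in the spirit of \cite{BS} and \cite{HL}, and it borrows a density argument from Howe \cite{H1} and a Hermitian form from Li \cite{Li}. The idea of reading off first occurrences from Arthur parameters appears in \cite{BMM} and \cite{CL}. The closest precedent for section 4 is M\"uller's theorem \cite{M}, based on B\"ocherer's criterion \cite{B}, that the theta series of degree $3n/4$ of the definite even unimodular lattices of rank $n$ are linearly independent.

\section{Orthogonal modular forms and theta lifts}

Write $Q$ and $\langle -,- \rangle$ for the quadratic and bilinear forms of $V$, and let $G = \mathrm{O}(V)$. The cone
$$\cD = \{z \in V_{\C}: \; Q(z) = 0, \; \langle z, \overline{z} \rangle > 0\}$$
has two components $\cD^{\pm}$, and $G(\R)^+$ denotes their stabilizer. The subset $\cD_1 = \cD_1^+ \cup \cD_1^-$ on which $\langle z, \overline{z} \rangle = 2$ is a single $G(\R)$-orbit. Fix $z_0 \in \cD_1^+$. For an algebraic group $H$ we write $[H] = H(\Q) \backslash H(\A)$. \\

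A \textbf{cusp form} of weight $k \in \mathbb{N}$ is a holomorphic function on $\cD^+$ which is homogeneous of degree $-k$, bounded on $\cD_1^+$, and invariant under a \textbf{congruence subgroup} $G(\Q)^+ \cap K$, where $K \le G(\A_f)$ is compact and open. These functions form the space $S_k$. (In the Hilbert and Siegel cases this covers every group that contains the integral matrices which are scalar modulo some $N$. It includes $\Gamma_0(N)$ and the paramodular groups.) \\

Let $\cA_k$ be the space of functions $F(z,g)$ on $\cD \times G(\A_f)$ which are invariant under the diagonal action of $G(\Q)$, right-invariant under some $K$, and satisfy $F(-,g)|_{\cD^+} \in S_k$ for all $g$. The \textbf{restriction} $F \mapsto F(-,1)|_{\cD^+}$ maps $\cA_k$ onto $S_k$. We identify $F$ with the cuspidal automorphic form $g \mapsto F(g_{\infty} z_0, g_f)$ on $[G]$. As a $G(\A_f)$-module $\cA_k$ is unitary and admissible, hence semisimple.

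We only use $\cA_k$ in this way for $k \ge 2\ell$. Its irreducible submodules then correspond to the irreducible cuspidal representations $\pi$ with $\pi_{\infty} \cong \pi_k$, and we write $\pi \subseteq \cA_k$ for these. Here $\pi_k$ is induced from the scalar holomorphic discrete series of $G(\R)^+$ of weight $k$. Its holomorphic unit vector $v_0$ has matrix coefficient $(\langle gz_0, \overline{z_0} \rangle/2)^{-k}$ on $G(\R)^+$ and zero elsewhere. This is integrable because $k > 2\ell - 2$. \\

Let $\Lambda \subseteq V$ be an even lattice and let $f$ be a cusp form of weight $k+1-\ell/2$ for its Weil representation. The \textbf{theta lift} of $f$ is its Petersson product with the theta kernel of weight $k$ (\cite{O}, \cite{RS}, \cite{Bo}). The \textbf{adelic theta lift} is the function on $\cD \times G(\A_f)$ given by the same integral, with the cosets of $\Lambda$ moved by $g \in G(\A_f)$. For $k > \ell$, a rational number $m \ge 0$ and a Schwartz function $\varphi \in \cS(V(\A_f))$, put
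$$\omega_{k,m,\varphi}(z,g) = \sum_{\substack{0 \ne \lambda \in V \\ Q(\lambda) = m}} \varphi(g^{-1}\lambda) \langle \lambda, z \rangle^{-k}.$$
A lattice contains $O(R^{\ell + \varepsilon})$ vectors with $Q(\lambda) = m$ and Euclidean length $\|\lambda\| \le R$, and $|\langle \lambda, z_0 \rangle| \gg \|\lambda\|$ whenever $Q(\lambda) \ge 0$. So the sum of the absolute values converges and has moderate growth on $[G]$. For $m = 0$ these are \textbf{Eisenstein series}. For $m > 0$ they are cusp forms, namely linear combinations of lifts of Poincar\'e series (see \cite{O} or section 5 of \cite{W2}). They span the adelic theta lifts of weight $k$, and their restrictions span $\cL_k$. \\

Let $\nu$ be the spinor norm, normalized so that the reflection in $v$ has norm $-Q(v)$. Let $\Xi$ be the group of automorphic characters
$$\xi = (\chi \circ \nu) \cdot \prod_{p \in \Sigma} \mathrm{det}_p,$$
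where $\chi$ is a quadratic or trivial Hecke character and $\Sigma$ is a set of finite primes of even cardinality. Each $\xi$ is trivial on $G(\R)^+$. Therefore multiplication by $\xi$ preserves $\cA_k$ and \emph{does not change restrictions to} $S_k$. \\

The \textbf{global theta lift} $\Theta_j(\pi)$ of $\pi$ to $\mathrm{Mp}_{2j}$ is spanned by the functions
$$\theta(\varphi,F)(g') = \int_{[G]} \overline{F(g)} \sum_{x \in V^j} (g' \cdot \varphi)(g^{-1}x) \, \mathrm{d}g, \quad F \in \pi, \; \varphi \in \cS(V(\A)^j),$$
where $g'$ acts by the Weil representation. We say that an irreducible representation of $G(\Q_v)$ \textbf{occurs in rank} $j$ if it is a quotient of $\cS(V(\Q_v)^j)$. Let $L(s,\pi)$ be the complete standard $L$-function of the doubling method \cite{LR}. Its local factors have no zeros, and they are holomorphic on $\mathrm{Re}[s] > 0$ for tempered representations. We use the following known results.

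\begin{itemize}
\item[(F1)] (Rallis \cite{Ra2}.) If $\Theta_j(\pi) \ne 0$ then $\Theta_{j+1}(\pi) \ne 0$. The first nonzero lift is cuspidal and has $j \le \ell+2$.
\item[(F2)] (Yamana \cite{Y}; Gan, Qiu and Takeda \cite{GQT}.) Suppose $j \le \ell+1$ and $\Theta_i(\pi) = 0$ for $i < j$. If $2j > \ell$, then $\Theta_j(\pi) \ne 0$ if and only if every $\pi_v$ occurs in rank $j$ and $L(s,\pi)$ does not vanish at $s = j - \ell/2$. If $2j \le \ell$ and $\Theta_j(\pi) \ne 0$, then $L(s,\pi)$ has a pole at $s = \ell/2 + 1 - j$.
\item[(F3)] (Ginzburg, Jiang and Soudry \cite{GJS}.) If a partial $L$-function $L^S(s,\pi)$ has a pole at $s = \ell/2 + 1 - j > 0$, then $\Theta_j(\pi \otimes \prod_{v \in \Sigma} \det_v) \ne 0$ for some set of places $\Sigma$ of even cardinality.
\item[(F4)] (Sun and Zhu \cite{SZ}.) A local representation $\sigma$ occurs exactly in the ranks $j \ge j(\sigma)$, where $j(\sigma) + j(\sigma \otimes \det) = \ell + 2$. Moreover $j(\sigma) \le \ell/2 + 1$ if $\sigma$ is unramified \cite{Ra1}, and $j(\pi_k) = 1$ \cite{RS}.
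\item[(F5)] (Kudla \cite{K}.) Suppose $V$ is split over $\Q_p$ and $\sigma$ is a subquotient of a principal series attached to characters $\mu_1,\dots,\mu_{\lfloor \ell/2 \rfloor + 1}$ of $\Q_p^{\times}$. If $\sigma$ occurs in rank $j \le \ell/2$, then some $\mu_i$ equals $|\cdot|^{\pm (\ell/2 - j)}$.
\end{itemize}
In (F5), twisting $\sigma$ by $\chi_p \circ \nu$ multiplies every $\mu_i$ by $\chi_p$, and twisting by $\det$ leaves the $\mu_i$ unchanged.

\section{Products of theta lifts}

We begin with the easy half of Theorem \ref{crit}, which needs no assumption on the weights of the lifts.

\begin{lem}\label{easy} If $\pi \subseteq \cA_k$ and $\Theta_r(\pi) = 0$, then $\pi$ is orthogonal to every product of at most $r$ adelic theta lifts or Eisenstein series.
\end{lem}
\begin{proof} By (F1), $\pi$ is orthogonal to every product of at most $r$ series $\sum_{\lambda \in V} \varphi(g^{-1} \lambda)$ with $\varphi \in \cS(V(\A))$. A theta lift is an integral of such series. An Eisenstein series is a limit of them: the vectors in the support of its finite Schwartz function have norms in a discrete set, so we can multiply $\langle \lambda, z_0 \rangle^{-k}$ by smooth compactly supported cutoffs near the light cone. In both cases there is a majorant of moderate growth. Cusp forms decay rapidly, so Fubini's theorem and dominated convergence apply.
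\end{proof}

For the rest of this section fix $r \ge 2$ and $k_1,\dots,k_r > \ell$ with sum $k$. For a tuple of vectors $x = (\lambda_1,\dots,\lambda_r)$ write
$$\phi_x(z) = \prod_{i=1}^r \langle \lambda_i, z \rangle^{-k_i}.$$
Let $\cP \subseteq \cA_k$ be the span of the products of adelic theta lifts of weights $k_1,\dots,k_r$. It is spanned by the series
\begin{equation}\label{prod} \sum_{\substack{x \in V^r \\ Q(\lambda_i) = m_i}} \varphi(g^{-1}x) \phi_x(z), \quad m_1,\dots,m_r > 0, \; \varphi \in \cS(V(\A_f)^r). \end{equation}
For a nondegenerate subspace $U \subseteq V$ with $H = \mathrm{O}(U^{\perp})$, the \textbf{period} of $F \in \cA_k$ is
$$P_U F(z,g) = \int_{[H]} F(h_{\infty} z, h_f g) \, \mathrm{d}h.$$
We use this only when $U$ is a line or $U^{\perp}$ is definite. Then $[H]$ has finite volume, so $P_U F$ is holomorphic in $z$ and bounded on $\cD_1$. We will show that a nonzero theta lift gives a nonzero period, and that $\cP$ detects this period.

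\begin{lem}\label{period} Let $0 \ne F \in \cA_k$ generate $\pi$, and let $j$ be minimal with $\Theta_j(\pi) \ne 0$. Then $P_U F \ne 0$ for some subspace $U$ which has signature $(1,0)$ if $j = 1$ and signature $(2,j-2)$ if $j \ge 2$.
\end{lem}
\begin{proof} Note that $j \ge 1$ because $\pi$ is nontrivial. Since $F$ generates $\pi$, some $\theta(\varphi,F)$ is nonzero.

Suppose $j = 1$. The cusp form $\theta(\varphi,F)$ has a nonzero Fourier coefficient of index $m \ne 0$. This unfolds to an integral of $P_U F$, where $U$ is spanned by a vector of norm $m$. If $m < 0$ then $H(\R)$ contains the rotation group of a positive plane. That group fixes no nonzero vector of $\pi_k$, so the period would vanish. Hence $m > 0$. \\

Suppose $j \ge 2$, and assume that all of the periods in question vanish. Let $\Omega \subseteq V_{\R}^j$ be the open set of tuples whose span has signature $(2,j-2)$, and let $\varphi_{\infty} \in C_c^{\infty}(\Omega)$. Unfolding shows that $\theta(\varphi_{\infty} \otimes \varphi_f, F)(1) = 0$ for every $\varphi_f$. So these functions vanish on $\mathrm{Sp}_{2j}(\Q) \mathrm{Mp}_{2j}(\A_f)$, which is dense in $\mathrm{Mp}_{2j}(\A)$, and therefore
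\begin{equation}\label{vanish} \theta(\varphi_{\infty} \otimes \varphi_f, F) = 0 \quad \text{for all} \; \varphi_{\infty} \in C_c^{\infty}(\Omega) \; \text{and all} \; \varphi_f. \end{equation}

Write $F = v_0 \otimes F_f$, and choose $\varphi_f$ such that the semidefinite Hermitian form
$$B(\varphi \otimes \overline{v}, \varphi' \otimes \overline{v'}) = \Big( \theta(\varphi \otimes \varphi_f, v \otimes F_f), \, \theta(\varphi' \otimes \varphi_f, v' \otimes F_f) \Big)$$
on $\cS(V_{\R}^j) \otimes \overline{\pi_k}$ is nonzero. The Petersson product exists by (F1). Here $v,v'$ are taken finite under the maximal compact subgroup. A second Hermitian form is
$$B'(\varphi \otimes \overline{v}, \varphi' \otimes \overline{v'}) = \int_{G(\R)} (g \varphi, \varphi')_{L^2} \, \overline{(gv,v')} \, \mathrm{d}g.$$
This converges because $\pi_k$ is integrable. By the Schur relations it is a positive multiple of $(E_v \varphi, E_{v'} \varphi')_{L^2}$, where $E_v = \int \overline{(gv,v_0)} \, g \, \mathrm{d}g$. So $B'$ is also semidefinite.

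On the underlying Harish-Chandra modules, both forms factor through the coinvariants for $G(\R)$ and are invariant under $\mathrm{Mp}_{2j}(\R)$. By Theorem 2.1 of \cite{H2} the module of coinvariants has finite length and a unique irreducible quotient. A unitary quotient is semisimple, so it is zero or equal to that irreducible quotient. It follows that $B' = cB$ for some $c \ge 0$. By continuity this holds for all Schwartz functions.

Now choose $x \in \Omega$ whose span contains the real and imaginary parts of $z_0$. The stabilizer of $x$ fixes $v_0$. The action of $G(\R)$ on $\Omega$ is proper, because the orthogonal complements are definite. So if $\varphi \ge 0$ is a bump function supported close to $x$, then $(g\varphi,\varphi)_{L^2} \ge 0$ is supported where $\mathrm{Re}\,(gv_0,v_0) > 0$. Hence $B'$ is nonzero on $\varphi \otimes \overline{v_0}$, while $B$ vanishes there by \eqref{vanish}. This is a contradiction.
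\end{proof}

The next lemma is the analytic core of the argument.

\begin{lem}\label{radon} Let $U \subseteq V_{\R}$ have signature $(2,j-2)$ with $j \le r$. Let $Y \subseteq U^r$ be the open set of tuples of positive vectors for which $\lambda_1,\lambda_2$ span a positive plane. Let $P : \cD \rightarrow \C$ be holomorphic, homogeneous of degree $-k$, bounded on $\cD_1$ and invariant under $\mathrm{O}(U^{\perp})$. Then
$$J(x) = \int_{\cD_1} \overline{P(z)} \phi_x(z) \, \mathrm{d}z$$
converges and is continuous on $Y$, where $\mathrm{d}z$ is the invariant measure. If $J$ vanishes on $Y$ then $P = 0$.
\end{lem}
\begin{proof} \emph{Estimates.} For $w,z \in \cD_1^+$ the Cartan decomposition gives
$$|\langle \overline{w}, z \rangle| = c_1 + c_2, \quad |\langle w,z \rangle| = c_1 - c_2, \quad c_i = \cosh t_i, \quad t_1 \ge t_2 \ge 0.$$
The invariant measure has density $O(e^{\ell t_1 + (\ell-2) t_2})$, so $(c_1c_2)^{-\ell-1}$ is integrable in $z$. Moving $w$ in a compact set changes $t_1,t_2$ by bounded amounts. For $|\zeta|, |\zeta'| \le 1$ we have
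\begin{align} \label{est1} |\langle \overline{w} + \zeta w, z \rangle| &\ge (1 - |\zeta|) c_1 + (1 + |\zeta|) c_2 \ge 2c_2, \\ \label{est2} |\langle \overline{w} + \zeta w, z \rangle| \cdot |\langle \overline{w} + \zeta' w, z \rangle| &\ge |\zeta - \zeta'| \, c_1 c_2. \end{align}
To see \eqref{est2}, note that $\zeta'(\overline{w} + \zeta w) - \zeta (\overline{w} + \zeta' w) = (\zeta' - \zeta) \overline{w}$. So one factor is at least $|\zeta - \zeta'| c_1/2$, and the other is at least $2c_2$.

Up to complex scalars, the nonzero real vectors in the plane spanned by $w$ and $\overline{w}$ are the vectors $\overline{w} + \zeta w$ with $|\zeta| = 1$. Since $k_1,k_2 > \ell$, the estimates give $\phi_x = O((c_1c_2)^{-\ell-1})$ locally uniformly for $x \in Y$. The same holds on $\cD_1^-$ by conjugation. This proves convergence and continuity. \\

\emph{Reduction to one Taylor term.} Assume $J = 0$ on $Y$, and fix $w_0 \in \cD_1^+ \cap U_{\C}$. Points of $\cD^+$ can be written
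$$z = \alpha \Big( w_0 + u - \frac{\langle u,u \rangle}{4} \overline{w_0} \Big),$$
where $\alpha \in \C^{\times}$ and $u$ lies in a bounded convex circled domain in the orthogonal complement of $w_0$ and $\overline{w_0}$. Expand $P = \alpha^{-k} \sum_{n \ge 0} p_n(u)$ in homogeneous polynomials. The rotations $w_0 \mapsto e^{i\theta} w_0$ of the plane act on the $n$th term by $e^{-i(k+n)\theta}$. They act on the analogous terms on $\cD^-$ by the inverse characters. These rotations preserve $Y$ and commute with $\mathrm{O}(U^{\perp})$, so averaging $P$ against a character preserves all of our hypotheses. We may therefore assume that $P = 0$ on $\cD^-$ and that $P = \alpha^{-k} p(u)$ on $\cD^+$, where $p$ is an $\mathrm{O}(U^{\perp})$-invariant polynomial. \\

\emph{Analytic continuation.} Extend $J$ to complex vectors by the same integral over $\cD_1^+$. Fix positive vectors $\lambda_3,\dots,\lambda_r \in U$ and consider
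$$J(\overline{w_0} + \zeta w_0, \; \overline{w_0} + \zeta' w_0, \; \lambda_3, \dots, \lambda_r).$$
By \eqref{est1} and \eqref{est2} this is continuous on the closed bidisc, except at points with $\zeta = \zeta'$ and $|\zeta| = 1$. It is holomorphic in each variable on the open disc, and it vanishes when $\zeta \ne \zeta'$ both lie on the unit circle. A holomorphic function on the disc which tends to zero along a boundary arc is zero. Applying this first to $\zeta$ and then to $\zeta'$ shows that our function vanishes on the open bidisc.

We claim that
\begin{equation}\label{near} J(\overline{w_0}, \dots, \overline{w_0}, y) = 0 \quad \text{for all} \; y \in U_{\C} \; \text{near} \; \overline{w_0}. \end{equation}
If $r = 2$ then $U_{\C}$ is spanned by $w_0$ and $\overline{w_0}$, and we have just proved this. If $r \ge 3$ we have $J(\overline{w_0}, \overline{w_0}, \lambda_3,\dots,\lambda_r) = 0$, and the first two factors alone make the integrand integrable. By \eqref{est1} and the maximum principle, we can replace the $\lambda_i$ one at a time by any $\overline{w} + \zeta w$ with $w \in \cD_1^+ \cap U_{\C}$ and $|\zeta| < 1$. Every $y$ near $\overline{w_0}$ is a multiple of such a vector, since its real and imaginary parts span a positive plane. This proves \eqref{near}. \\

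\emph{Conclusion.} For $y \in U_{\C}$ the function $\langle y,z \rangle / \alpha$ is bounded on $\cD^+$. Expanding \eqref{near} in a power series at $\overline{w_0}$ shows that $P$ is orthogonal to $\alpha^{-k} (\langle y,z \rangle/\alpha)^n$ for all $n \ge 0$ and all $y \in U_{\C}$. These powers span the polynomials in $\langle u,u \rangle$ and the coordinates of $u$ along $U$. Those are exactly the $\mathrm{O}(U^{\perp})$-invariant polynomials. So $P$ is orthogonal to itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}] By Lemma \ref{easy} it remains to rule out that $\Theta_r(\pi) \ne 0$ while $\pi$ is orthogonal to $\cP$. In that case Lemma \ref{period} gives a subspace $U$ of dimension $j \le r$ and, after translating, a form $F \in \pi \cap \cA_k$ with $P = P_U F(-,1) \ne 0$.

Let $x_0 \in U^r$ be a tuple of positive rational vectors which spans $U$. Let $X \subseteq V^r$ be the variety of images of $x_0$ under isometric embeddings $U \rightarrow V$, and choose rational polynomials $f_1,\dots,f_s$ that define it. By Witt's theorem $X(\Q) = G(\Q) x_0$. Choose $K$ fixing $F$, and choose $\varphi \in \cS(V(\A_f)^r)$ whose restriction to $X(\A_f)$ is the characteristic function of the compact open set $Kx_0$. Let $\varphi_N$ be the product of $\varphi$ with the characteristic function of the open and closed set
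$$\{x \in V(\A_f)^r: \; f_1(x), \dots, f_s(x) \in N! \, \widehat{\Z}\}.$$
Then $F$ is orthogonal to the series \eqref{prod} formed with $\varphi_N$ and with the norms $m_i$ of the entries of $x_0$. As $N \rightarrow \infty$, only the terms with $x \in X(\Q)$ survive. By dominated convergence and unfolding,
\begin{equation}\label{unfold} 0 = \int_{[G]} \overline{F(g)} \sum_{x \in X(\Q)} \varphi(g_f^{-1} x) \phi_x(g_{\infty} z_0) \, \mathrm{d}g = C \int_{H(\R) \backslash G(\R)} \overline{P(gz_0)} \phi_{x_0}(gz_0) \, \mathrm{d}g \end{equation}
with a constant $C > 0$.

If $j \ge 2$ then $H(\R)$ is compact, and \eqref{unfold} says that $J(x_0) = 0$. The rational tuples which span $U$ are dense in $Y$. So $P = 0$ by Lemma \ref{radon}, a contradiction.

If $j = 1$, take $x_0 = (\lambda,\dots,\lambda)$. The group $H(\R)$ acts transitively on the oriented positive planes containing $\lambda$. These form a totally real submanifold of real dimension $\ell$ which meets both components of $\cD/\C^{\times}$. So the invariant holomorphic function $P(z) \langle \lambda, z \rangle^k$ is constant. The last integrand in \eqref{unfold} is then a nonzero multiple of $|\phi_{x_0}|^2$, which is again a contradiction.
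\end{proof}

\section{Quadratic twists}

The characters in $\Xi$ are invisible on $S_k$. Theorem \ref{main} will therefore follow from the next statement.

\begin{prop}\label{twist} Let $k \ge 2\ell$ and let $\pi \subseteq \cA_k$ be irreducible. Then $\Theta_{r(\ell)}(\xi \pi) \ne 0$ for some $\xi \in \Xi$.
\end{prop}

Write $r = r(\ell)$ and $e = 2r - \ell$. The definition of $r(\ell)$ ensures that
\begin{equation}\label{ineq} e \ge 2, \quad 4e > \ell, \quad 3e + 5 > \ell. \end{equation}
In view of (F2) we have to control twisted $L$-functions at $s = e/2$. \\

We apply the weak transfer theorem \cite{Sh} to a constituent of the restriction of $\pi$ to $\mathrm{SO}(V)$. It gives a self-dual formal sum of \textbf{blocks} $\tau_i[d_i]$, where $\tau_i$ is a unitary cuspidal representation of $\mathrm{GL}_{n_i}$ and $d_i \in \mathbb{N}$, with the following two properties. Write $I_d = \{\frac{1-d}{2}, \frac{3-d}{2}, \dots, \frac{d-1}{2}\}$. First, there is a finite set $S_0$ of primes, containing $2$ and all primes where $V$, $\pi$ or some $\tau_i$ is ramified, such that
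\begin{equation}\label{factor} L^S(s, (\chi \circ \nu) \pi) = \prod_i \prod_{t \in I_{d_i}} L^S(s+t, \tau_i \otimes \chi) \end{equation}
for all quadratic $\chi$. Here $S$ consists of $S_0$, $\infty$ and the primes where $\chi$ ramifies. Second, the numbers $b+t$, with $b$ in the infinitesimal character of $\tau_{i,\infty}$ and $t \in I_{d_i}$, make up the infinitesimal character of $\pi_k$. This is the multiset
\begin{equation}\label{inf} \{\pm (k - \ell/2)\} \cup \{\pm (\ell/2 - n): \; 1 \le n \le \ell/2\}. \end{equation}

No entry of \eqref{inf} is repeated, except that $0$ appears twice when $\ell$ is even. The entries belonging to one block are symmetric about $0$, since $\tau_i$ is unitary. This has three consequences.
\begin{itemize}
\item[(a)] The block containing the isolated entries $\pm(k - \ell/2)$ has $d_i = 1$. So $\sum_{d_i \ge 2} n_i d_i \le \ell$.
\item[(b)] If $d_i \ge 2$ then $\tau_i$ is self-dual, since otherwise the dual block would repeat its entries.
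\item[(c)] If $n_i$ is odd then $I_{d_i}$ is contained in \eqref{inf}. So $d_i \equiv \ell + 1 \equiv e+1 \, (2)$.
\end{itemize}
Call a block \textbf{long} if $d_i \ge e$. By \cite{JS}, $L^S(s,\tau_i \otimes \chi)$ has no zeros with $s \ge 1$. So only long blocks can make \eqref{factor} vanish at $e/2$.

\begin{lem}\label{pole} Proposition \ref{twist} holds if some long block has $n_i = 1$ and has $d_i$ maximal among all blocks.
\end{lem}
\begin{proof} By (b), $\chi = \tau_i$ is a quadratic or trivial character. At $s = (d_i+1)/2$ every argument in \eqref{factor} is at least $1$, and one factor is $\zeta^S(1)$. So \eqref{factor} has a pole there. By (F3), some twist of $(\chi \circ \nu)\pi$ by $\prod_{v \in \Sigma} \det_v$ has a nonzero lift in rank $(\ell + 1 - d_i)/2 < r$. By (F4), $\pi_k \otimes \det$ first occurs in rank $\ell+1$. Hence $\infty \notin \Sigma$, so the twisting character lies in $\Xi$. Now apply (F1).
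\end{proof}

\begin{lem}\label{nonzero} Suppose Lemma \ref{pole} does not apply, and let $q \notin S_0$ be a prime. Then there is a quadratic character $\chi$, ramified at $q$, for which \eqref{factor} does not vanish at $s = e/2$.
\end{lem}
\begin{proof} We may assume that there is a long block. Let $\tau[d]$ be one with $d$ maximal, where $\tau$ is a representation of $\mathrm{GL}_n$. By hypothesis $n \ge 2$. A second long block with $n_i \ge 2$ would give $\ell \ge 4e$ by (a). A second long block with $n_i = 1$ would have $d > d_i \ge e+1$ by (c), and so $\ell \ge 2(e+2) + (e+1)$. Both contradict \eqref{ineq}, so $\tau[d]$ is the only long block. In the same way we find that $n \le 3$, and that $d = e+1$ if $n = 3$.

We need $L^S(s,\tau \otimes \chi) \ne 0$ for all $s \in e/2 + I_d$. By \cite{JS} and the functional equation, the complete $L$-function of $\tau \otimes \chi$ is nonzero at each of these points except possibly $s = 1/2$. So it is enough to deal with the central value, and to make sure that no local factor at a place of $S$ has a pole at one of these points. \\

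For $p \in S_0$, the factor $L(s,\tau_p \otimes \chi_p)$ can have a real pole only if $\mu \chi_p$ is a real power of $|\cdot|$ for one of the at most $n$ characters $\mu$ in the parameter of $\tau_p$. This excludes at most three characters of $\Q_p^{\times}/\Q_p^{\times 2}$, and there are at least four. Prescribe $\chi_p$ to be one of the others, and prescribe a ramified $\chi_q$. At every finite $p \in S$ outside $S_0$ the local factor is $1$. We are still free to choose $\chi_{\infty}$.

The representation $\tau_{\infty}$ is unitary and generic, and its infinitesimal character lies in $\frac{1}{2}\Z$. So it is tempered. If $n = 3$, the infinitesimal character is $\{b,0,-b\}$ with $b > 0$, and
$$L(s,\tau_{\infty} \otimes \chi_{\infty}) = \Gamma_{\C}(s+b) \Gamma_{\R}(s + \delta), \quad \delta \in \{0,1\}.$$
Choose $\chi_{\infty}$ so that $\delta = 1$. Since $e/2 + I_d = \{0,1,\dots,e\}$, we are done in this case.

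If $n = 2$, the infinitesimal character is $\{b,-b\}$ with $b \ge 0$. The sets $b + I_d$ and $-b + I_d$ share at most one point, so $b \ge (d-1)/2$. Therefore the local factor $\Gamma_{\C}(s+b)$ has no pole on $e/2 + I_d$, for either choice of $\chi_{\infty}$. The point $1/2$ can lie in $e/2 + I_d$ only if $b \notin \Z$. In that case $\tau$ is a self-dual holomorphic form of even weight, so it has trivial central character. The root number of $\tau_p \otimes \chi_p$ is then $\chi_p(-1)$ for $p \notin S_0$, and $\tau_{\infty} \otimes \chi_{\infty} \cong \tau_{\infty}$. By the product formula, the global root number of $\tau \otimes \chi$ is $\chi_{\infty}(-1)$ times a sign that depends only on the prescribed components. Choose $\chi_{\infty}$ to make it $+1$. Theorem B of \cite{FH} now gives a quadratic $\chi$ with all of the prescribed components and with $L(1/2,\tau \otimes \chi) \ne 0$.
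\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}] We may assume that Lemma \ref{pole} does not apply. Choose $q \notin S_0$ at which $V$ is split, take $\chi$ from Lemma \ref{nonzero}, and put $\pi' = (\chi \circ \nu) \pi$. By (F4), $\pi'_v$ occurs in rank $r$ for $v = \infty$ and for all $v \notin S$. At every other prime, at least one of $\pi'_p$ and $\pi'_p \otimes \det$ occurs in rank $r$.

At $q$ both of them occur in rank $r$. Indeed their inducing characters are all ramified, so by (F5) each has first occurrence at least $\lfloor \ell/2 \rfloor + 1$. By (F4) each then has first occurrence at most $\lceil \ell/2 \rceil + 1 \le r$.

Let $\Sigma$ be the set of primes at which $\pi'_p$ does not occur in rank $r$, with $q$ added if this is needed to make $|\Sigma|$ even. Put $\xi = (\chi \circ \nu) \prod_{p \in \Sigma} \det_p$. Every local component of $\xi\pi$ occurs in rank $r$. Also $L(s,\xi\pi)$ does not vanish at $e/2$, because its local factors have no zeros. If a lift of $\xi\pi$ of rank less than $r$ is nonzero we conclude by (F1), and otherwise by (F2).
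\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The space $\sum_{\xi \in \Xi} \xi \cP$ is a $G(\A_f)$-submodule of $\cA_k$. If it were proper, some irreducible $\pi$ would be orthogonal to it. Theorem \ref{crit} would then give $\Theta_r(\xi \pi) = 0$ for all $\xi$, contradicting Proposition \ref{twist} and (F1). So this space is all of $\cA_k$. It has the same restriction to $S_k$ as $\cP$, and restriction is surjective.
\end{proof}

\begin{rem} If all $d_i$ equal $1$, then there are no long blocks as soon as $e \ge 2$. The same proof shows that the forms in such a representation are sums of products of $r$ lifts for every $r \ge \ell/2 + 1$.
\end{rem}

\section{Lower bounds}

We first check that the twists by $\Xi$ account for the whole difference between $\cA_k$ and $S_k$.

\begin{lem}\label{lower} Suppose $\pi \subseteq \cA_k$ satisfies $\Theta_r(\xi \pi) = 0$ for all $\xi \in \Xi$. Then the restriction of $\pi$ to $S_k$ is nonzero and is orthogonal to all products of at most $r$ theta lifts.
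\end{lem}
\begin{proof} The restriction is nonzero because $\pi$ is stable under $G(\A_f)$. Let $F \in \pi \cap \cA_k$, let $\Phi$ be a product of at most $r$ adelic lifts, and let $K$ fix both. By strong approximation for $\mathrm{Spin}(V)$, the set $G(\Q) G(\R)^+ K$ contains the kernel of $(\det,\nu)$ on $G(\A)$. So it is a normal subgroup with finite abelian quotient, and the characters of this quotient lie in $\Xi$. Up to a positive constant, the Petersson product of the restrictions is the integral of $F \overline{\Phi}$ over the image of this subgroup in $[G]$. That is an average of products $(\xi F, \Phi)$, and these vanish by Lemma \ref{easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)] Choose an odd prime $q$ at which $V$ is split and unramified. Since $\pi_k$ is integrable, every $T \in C_c^{\infty}(G(\A_f))$ defines a Poincar\'e series
$$\mathbb{P}(T)(z,g) = \sum_{\substack{\gamma \in G(\Q) \\ \gamma z \in \cD^+}} T(\gamma g) \langle \gamma z, \overline{z_0} \rangle^{-k} \in \cA_k.$$
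Take $T = T_q \otimes 1_{K'}$, where $T_q$ is in the spherical Hecke algebra and $K'$ is a compact open subgroup away from $q$. As $K'$ shrinks, $\mathbb{P}(T)(z_0,g_q)$ tends to $2^{-k} T_q(g_q)$ by dominated convergence. It follows that the spherical Hecke algebra at $q$ acts faithfully on $\cA_k$. In particular the element with Satake transform
$$\prod_i \Big( X_i^2 + X_i^{-2} - q^{\ell - 2r} - q^{2r - \ell} \Big)$$
is nonzero on some $\pi$. By (F5), no $\xi_q \pi_q$ occurs in rank $r$. Now apply Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)] Write $\ell = 3d+1$, so that $d \equiv 3 \, (8)$, $d \ge 11$ and $r(\ell) = 2d$. Choose cuspidal eigenforms $f_1,f_2$ for $\mathrm{SL}_2(\Z)$ of weights $k + 1 - \ell/2$ and $d+1$. Consider the Arthur parameter
$$\psi = \mathrm{Sym}^2 f_1[1] \boxplus \mathrm{Sym}^2 f_2 [d].$$
Its infinitesimal character is \eqref{inf}, which is regular and algebraic for $\mathrm{SO}(V)$. The group $\mathrm{SO}(V)$ is split at all finite primes and has discrete series at $\infty$, so the multiplicity formula of \cite{T} applies. Both blocks have odd dimension, so the centralizer of $\psi$ in $\mathrm{SO}_{\ell+2}(\C)$ is the center. The formula therefore says that every member of the global packet occurs in the discrete spectrum.

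At finite primes we take the unramified member. At $\infty$ the packet is the Adams-Johnson packet with Levi type $\mathrm{GL}_1 \times \mathrm{GL}_d \times \mathrm{SO}_{d+1}$. We take the member attached to the compact Levi subgroup $\mathrm{SO}(2) \times \mathrm{U}(d) \times \mathrm{SO}(d+1)$ whose first factor rotates the positive plane. This is the scalar holomorphic discrete series of weight $k$. The resulting representation is cuspidal because it is tempered at $\infty$ \cite{Wa}. It is contained in the restriction to $\mathrm{SO}(V)$ of some $\pi \subseteq \cA_k$.

Let $\xi \in \Xi$ have quadratic character $\chi$. By the multiplicativity of local factors \cite{LR},
$$L(s,\xi\pi) = L(s,\pi_k) \, L_{\mathrm{fin}}(s,\mathrm{Sym}^2 f_1 \otimes \chi) \prod_{t \in I_d} L_{\mathrm{fin}}(s+t, \mathrm{Sym}^2 f_2 \otimes \chi),$$
where $L_{\mathrm{fin}}$ is the product over all finite primes. The factors $L_{\mathrm{fin}}$ are entire and $\pi_k$ is tempered, so $L(s,\xi\pi)$ has no poles with $s > 0$. The function $L_{\mathrm{fin}}(s,\mathrm{Sym}^2 f_2 \otimes \chi)$ has a trivial zero at $s = -1$ if $\chi$ is even and at $s = 0$ if $\chi$ is odd. Hence $L(s,\xi\pi)$ vanishes at $s = 1,2,\dots,(d-3)/2$. By (F2), the first nonzero lift of $\xi\pi$ has rank at least $\ell/2 + (d-1)/2 = 2d$. Lemma \ref{lower} finishes the proof.
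\end{proof}

\begin{rem} A nonzero lift of a cusp form has weight greater than $\ell/2 - 1$. By part (i), $S_k$ is therefore not spanned by products of any number of lifts when $2\ell \le k \le \ell(\ell-2)/4$. So a lower bound on $k$ of order $\ell^2$, as in Theorem \ref{main}, cannot be avoided.
\end{rem}

We end with two examples. The first contains the proof of Theorem \ref{sharp}(iii).

\begin{ex}\label{siegel} Let $\Lambda = II_{2,2} \oplus A_1(-1)$ and $V = \Lambda \otimes \Q$. Then $\mathrm{SO}(V) = \mathrm{PGSp}_4$ and the theta lift is the Saito-Kurokawa lift. By Theorem \ref{main}, every form in $S_k$ with $k \ge 12$ is a sum of products of three lifts.

Let $F \in S_k(\mathrm{Sp}_4(\Z))$ be an eigenform outside the Maass space. It is the restriction of a form in some $\pi \subseteq \cA_k$, and the finite part of $L(s,\xi\pi)$ is the spinor $L$-function $L(s,F \otimes \chi)$, normalized to have center $1/2$. This is entire, because $F$ transfers to a cuspidal representation of $\mathrm{GL}_4$ \cite{PSS}. By (F2) we have $\Theta_1(\xi\pi) = 0$, and also $\Theta_2(\xi\pi) = 0$ whenever $L(1/2,F \otimes \chi) = 0$. \\

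For quadratic $\chi$ the sign of the functional equation is $(-1)^k$ \cite{KR}. So if $k$ is odd then all of these central values vanish. By Lemma \ref{lower}, $F$ is orthogonal to all products of at most two lifts of any level. This proves Theorem \ref{sharp}(iii), and it applies in particular to $\chi_{35}$. \\

If $k$ is even, then $F$ and the Maass forms of level one extend to adelic forms invariant under $K = \mathrm{O}(\Lambda \otimes \widehat{\Z})$, and $G(\A) = G(\Q) G(\R)^+ K$. So no twists intervene. In positive weight the Maass space is spanned by lifts of cusp forms and an Eisenstein series. By Lemma \ref{easy}, if $L(1/2,F) = 0$ then $F$ is orthogonal to all products of at most two Maass forms. Hence \emph{Raum's conjecture in weight $k$ implies that $L(1/2,F) \ne 0$ for every cuspidal eigenform $F$ of weight $k$ outside the Maass space.} By the computations of \cite{R}, this nonvanishing holds for all even $k \le 172$.
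\end{ex}

\begin{ex}\label{level} Theorem \ref{main} is false if the lattice is kept fixed, however many factors are allowed. The lattice $\Lambda = II_{2,18}$ splits as $II_{2,2} \oplus N(-1)$ both for $N = E_8 \oplus E_8$ and for $N = D_{16}^+$. A generic point of the domain of $II_{2,2}$ thus gives two points $z_1,z_2 \in \cD^+$. They are inequivalent under $\mathrm{O}(\Lambda)$ and scaling, since their orthogonal complements in $\Lambda$ are not isometric. So they are separated by cusp forms for $\mathrm{O}(\Lambda)^+$ of arbitrarily large weight. On the other hand, the theta kernel at $z_i$ factors as the kernel for $II_{2,2}$ times the theta series of $N$, and the two lattices $N$ have the same theta series. Therefore every polynomial in the theta lifts for $\Lambda$ takes the same value at $z_1$ and $z_2$.
\end{ex}

\end{document}
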